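\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fourier}{\mathscr{F}}
\newcommand{\osc}{\mathscr{L}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\bfpsi}{\mathbf{\Psi}}
\newcommand{\bfphi}{\mathbf{\Phi}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\proofof}[1]{\par\vspace{0.25cm}\noindent{\bf Proof of #1:}}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\spn}{span}

\title{Sign changes and the minimal Hermite-type eigenbasis of the discrete Fourier transform}
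\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Kwa\'snicki proved that the discrete Fourier transform (DFT) has a unique orthonormal eigenbasis whose vectors are as narrowly supported as possible. We give a short proof of this theorem, in which no eigenvector is computed. The only ingredients are a count of the zeros of a trigonometric polynomial and the pigeonhole principle. We also recover the three-term recurrence for this basis and give a shorter proof of its convergence to Hermite functions, which improves the error bound from $O(N^{-1+\epsilon})$ to $O(N^{-1})$.
\end{abstract}

\section{Introduction and the main results}\label{sec:intro}

Which eigenvectors of the discrete Fourier transform (DFT) deserve to be called discrete Hermite functions? The DFT has at most four eigenvalues, so there is much freedom in choosing an eigenbasis, and many choices have been proposed; see, for instance, Dickinson and Steiglitz \cite{Dickinson}, Gr\"unbaum \cite{Grunbaum} and Mehta \cite{Mehta}. Kuznetsov and Kwa\'snicki \cite{KK} showed that a condition on the supports of the eigenvectors removes this freedom entirely. The purpose of this paper is to give a simple proof of their theorem.

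The model for it comes from the real line. The Hermite functions
\[
\psi_n(x):=(\sqrt{\pi}\,2^n n!)^{-1/2}H_n(x)e^{-x^2/2}, \qquad n\ge 0,
\]
where $H_n$ is the Hermite polynomial of degree $n$, are orthonormal in $L_2(\R)$ and satisfy $\mathcal F\psi_n=(-\ii)^n\psi_n$, where $\mathcal Ff(y):=(2\pi)^{-1/2}\int_\R e^{-\ii xy}f(x)\,\dd x$. As observed in \cite{KK}, Hardy's uncertainty principle implies that these two properties, together with a bound on the rate of decay, determine $\psi_n$ up to sign. In the discrete setting the rate of decay is replaced by the size of the support.

We use the notation of \cite{KK}. Let $N\ge 2$, $\omega:=2\pi/N$ and $I_N:=\{k\in\Z : -N/2<k\le N/2\}$. Vectors in $\C^N$ are indexed by $I_N$ and are identified with $N$-periodic functions on $\Z$. The DFT is the unitary operator
\[
\fourier\ve a(l):=\frac{1}{\sqrt N}\sum_{k\in I_N}e^{-\ii\omega kl}\ve a(k).
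\]
We write $\scal{\cdot,\cdot}$ and $\|\cdot\|$ for the Euclidean scalar product and norm.

\begin{definition}
The \emph{width} of a nonzero vector $\ve a$ is the largest value of $|k|$ such that $k\in I_N$ and $\ve a(k)\ne 0$.
\end{definition}

Throughout the paper we denote $\nu(n):=\lfloor (N+n+2)/4\rfloor$. The main theorem of \cite{KK} reads as follows.

\begin{theorem}\label{thm:main}
Let $N\ge 2$. There are vectors $\ve T_0,\dots,\ve T_{N-1}$ in $\R^N$, unique up to their signs, such that
\begin{itemize}
\item[(i)] each $\ve T_n$ is an eigenvector of $\fourier$, and $\fourier\ve T_n=(-\ii)^n\ve T_n$ for $0\le n<N-1$;
\item[(ii)] they form an orthonormal basis of $\R^N$;
\item[(iii)] $\width(\ve T_n)\le\nu(n)$ for $0\le n<N$.
\end{itemize}
Moreover, equality holds in {\rm (iii)} for every $n$.
\end{theorem}

This basis is called the \emph{minimal Hermite-type basis}. It was first constructed by Kuznetsov \cite{Kuz}, who extended two examples of Kong \cite{Kong}. The proof of Theorem \ref{thm:main} in \cite{KK} introduces two families of sine products and computes their transforms, with exact constants, separately for odd and even $N$. It then orthogonalizes four families of eigenvectors and examines the resulting list for each residue of $N$ modulo $4$. More recently, Casper and Yakimov \cite{CY} determined the eigenvalue multiplicities of the DFT on the space of vectors which, together with their transforms, are supported in a given symmetric interval. This gives another route to Theorem \ref{thm:main}. Their argument starts from an explicit diagonalization in four base cases and continues by induction, using difference operators that permute the eigenspaces.

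Our proof needs no explicit eigenvectors, no auxiliary operators and no prior knowledge of the multiplicities. It rests on one observation: for $m=0,1,2,3$, the trigonometric polynomial that interpolates a real eigenvector with eigenvalue $(-\ii)^m$ and width $w<N/2$ has at least $m$ zeros in $[-w,w]$, just as $\psi_m$ has $m$ real zeros. This forces $w\ge\nu(m)$. The four bounds leave exactly $N$ possibilities for the pair (eigenvalue, width), and so all of them must occur.

Several ideas in this argument have been used before. Counting the zeros that lie \emph{outside} the support is Kong's method \cite{Kong}, also used in \cite{Kuz,KK}; by itself it gives $w\ge \nu(0)$. Comparing one-sided bounds on the four multiplicities with their sum $N$ goes back at least to McClellan and Parks \cite{MP}, who also count zeros of trigonometric polynomials, and this comparison appears in \cite{KK} as well. The fact that the eigenvalue equation can force a change of sign underlies the sign uncertainty principles of \cite{BCK,CG,GOR}. What we add is that counting the zeros inside and outside the support together gives the sharp bound for all four eigenvalues, and that nothing else is needed.

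The other results of \cite{KK} on the structure of the basis follow quickly. For integers $n,w\ge 0$ put
\[
E_n:=\{\ve a\in\R^N:\fourier\ve a=(-\ii)^n\ve a\},\qquad
S_w:=\{\ve a\in\R^N:\ve a(k)=0\text{ for }k\in I_N,\ |k|>w\}.
\]
When $N$ is even, the last basis vector turns out to have eigenvalue $(-\ii)^N$, and, as in \cite{KK}, we give it the second name $\ve T_N:=\ve T_{N-1}$. The natural index set for the basis is therefore the $N$-element set
\[
J_N:=\{0,1,\dots,N-2\}\cup\{2\lfloor N/2\rfloor\}.
\]
The dimension formula in the next result is the one obtained in \cite{KK} and \cite{CY}.

\begin{proposition}\label{prop:dim}
Let $m\in\{0,1,2,3\}$ and $0\le w\le N/2$, with $w<N/2$ if $m$ is odd. Then the vectors $\ve T_{m+4l}$, $0\le l\le w-\nu(m)$, form an orthonormal basis of $E_m\cap S_w$. In particular, $\dim(E_m\cap S_w)=\max(w-\nu(m)+1,0)$.
\end{proposition}

The three-term recurrence involves the operator
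\[
\osc\ve a(k):=\ve a(k+1)+\ve a(k-1)+2\cos(\omega k)\ve a(k)
\]
of Dickinson and Steiglitz \cite{Dickinson}.

\begin{theorem}\label{thm:rec}
Suppose that $n\ge 0$ and $n+4\in J_N$. Then
\begin{equation}\label{eq:rec}
\osc\ve T_n=b_n\ve T_{n+4}+a_n\ve T_n+b_{n-4}\ve T_{n-4},
\end{equation}
where $a_n:=\scal{\osc\ve T_n,\ve T_n}$, $b_n:=\scal{\osc\ve T_n,\ve T_{n+4}}$, and quantities with a negative index are zero. Furthermore, $b_n^2=\|\osc\ve T_n\|^2-a_n^2-b_{n-4}^2>0$.
\end{theorem}

Our last result is the convergence theorem. It was proved in \cite{KK} with the error bound $O(N^{-1+\epsilon})$ for every $\epsilon>0$.

\begin{theorem}\label{thm:conv}
Let $\bfpsi_n(k):=\omega^{1/4}\psi_n(\sqrt\omega\,k)$ for $k\in I_N$, and choose the signs of the vectors $\ve T_n$ so that $\scal{\ve T_n,\bfpsi_n}\ge0$. Then for every fixed $n\ge0$ we have $\|\ve T_n-\bfpsi_n\|=O(N^{-1})$ as $N\to\infty$.
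\end{theorem}

Section \ref{sec:basis} contains the proofs of Theorem \ref{thm:main}, Proposition \ref{prop:dim} and Theorem \ref{thm:rec}. Section \ref{sec:conv} is devoted to Theorem \ref{thm:conv}. For explicit formulas and for the numerical computation of the basis we refer to \cite{KK}.

\section{Constructing the basis}\label{sec:basis}

We begin with standard facts. Since $\fourier^2\ve a(k)=\ve a(-k)$, we have $\fourier^4=I$, and $\C^N$ is the orthogonal sum of the eigenspaces of $\fourier$ with eigenvalues $(-\ii)^m$, $0\le m\le3$. Each of these is closed under complex conjugation, because the conjugate of $\fourier\ve a=\lambda\ve a$ is $\fourier^{-1}\bar{\ve a}=\lambda^{-1}\bar{\ve a}$. Hence $\R^N$ is the orthogonal sum of $E_0,\dots,E_3$, and
\begin{equation}\label{eq:parity}
\ve a(-k)=(-1)^m\ve a(k)\qquad\text{for }\ve a\in E_m .
\end{equation}
In particular, a vector $\ve a\in E_m$ of width $w$ has $\ve a(w)\neq0$, and $w=N/2$ is possible only for even $m$. Note also that $\nu(n+4)=\nu(n)+1$, and that for every integer $w$
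\begin{equation}\label{eq:nu}
\nu(n)\le w\quad\Longleftrightarrow\quad N+n\le 4w+1 .
\end{equation}

The following uncertainty principle is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $m\in\{0,1,2,3\}$. Every nonzero $\ve a\in E_m$ has width at least $\nu(m)$.
\end{lemma}

\begin{proof}
Let $w$ be the width of $\ve a$. By \eqref{eq:nu}, we must show that $N+m\le4w+1$. This is clear if $2w=N$, as $N\ge2$. Assume that $2w<N$ and define
\[
f(x):=\frac{\ii^m}{\sqrt N}\sum_{k=-w}^{w}\ve a(k)e^{-\ii\omega kx},\qquad x\in\R .
\]
By \eqref{eq:parity}, $f$ is real-valued and $f(-x)=(-1)^mf(x)$. The eigenvalue equation says that $f(l)=\ve a(l)$ for all $l\in\Z$. Since $e^{\ii\omega wx}f(x)$ is a nonzero polynomial of degree at most $2w$ in $e^{\ii\omega x}$, the function $f$ has at most $2w$ zeros in $[-w,N-w)$. The $N-2w-1$ integers strictly between $w$ and $N-w$ are among them. It is therefore enough to find $m$ zeros in $[-w,w]$, for then $N-2w-1+m\le 2w$.

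If $m$ is odd, then $f(0)=0$. This settles the case $m=1$, and there is nothing to prove for $m=0$. For $m=2$ the equation $f(0)=\ve a(0)$, and for $m=3$ the equation $f(1)=\ve a(1)$, take the respective forms
\[
(\sqrt N+1)\,\ve a(0)+2\sum_{k=1}^w\ve a(k)=0,
\qquad
\sqrt N\,\ve a(1)+2\sum_{k=1}^w\sin(\omega k)\,\ve a(k)=0 .
\]
All the coefficients here are positive, because $w<N/2$, and $\ve a(w)\ne0$. Thus in both cases $f$ takes values of both signs on $[0,w]$, and so it vanishes at some $x_0\in(0,w)$. We obtain the zeros $\pm x_0$ when $m=2$, and the zeros $0,\pm x_0$ when $m=3$.
\end{proof}

\proofof{Theorem \ref{thm:main}}
First we note that each $E_m$ has an orthonormal basis whose vectors have distinct widths. Indeed, let $V$ be a nonzero subspace of $E_m$ and let $w$ be the largest width occurring in $V$. By \eqref{eq:parity}, the nonzero vectors of $V$ with smaller width are exactly those in the hyperplane $V':=\{\ve a\in V:\ve a(w)=0\}$. Choose a unit vector in $V$ orthogonal to $V'$; it has width $w$. Then repeat with $V'$ in place of $V$. Starting from $V=E_0,\dots,E_3$, we obtain an orthonormal eigenbasis of $\R^N$.

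To a basis vector that lies in $E_m$, $0\le m\le 3$, and has width $w$ we attach the label
\begin{equation}\label{eq:label}
n:=m+4(w-\nu(m)).
\end{equation}
Then $n\equiv m \pmod 4$ and $\nu(n)=w$, so different basis vectors receive different labels. We claim that $n\in J_N$. Lemma \ref{lem:key} gives $n\ge0$, and \eqref{eq:nu} gives $n\le 4w+1-N$. If $2w<N$, it follows that $n\le N-1$, with equality only if $N=2w+1$ is odd. If $2w=N$, it follows that $n\le N+1$, and both $n$ and $N$ are even. This proves the claim.

There are $N$ basis vectors and $J_N$ has $N$ elements. Hence every $n\in J_N$ is the label of exactly one basis vector, which we call $\ve T_n$. By construction, $\ve T_n\in E_n$ and $\width(\ve T_n)=\nu(n)$. For even $N$ we put $\ve T_{N-1}:=\ve T_N$ and note that $\nu(N-1)=\nu(N)=N/2$. Thus (i)--(iii) hold, with equality in (iii).

It remains to prove uniqueness. The width of a linear combination of vectors of distinct widths is the largest width that appears with a nonzero coefficient. Therefore
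\begin{equation}\label{eq:span}
E_n\cap S_{\nu(n)}=\spn\{\ve T_n,\ve T_{n-4},\ve T_{n-8},\dots\},\qquad n\in J_N .
\end{equation}
Let $\tilde{\ve T}_0,\dots,\tilde{\ve T}_{N-1}$ satisfy (i)--(iii), let $n<N-1$, and suppose that $\tilde{\ve T}_j=\pm\ve T_j$ for all $j<n$. Then $\tilde{\ve T}_n$ is a unit vector in the space \eqref{eq:span}, orthogonal to $\ve T_{n-4},\ve T_{n-8},\dots$, so $\tilde{\ve T}_n=\pm\ve T_n$. By induction this holds for all $n<N-1$, and then (ii) gives $\tilde{\ve T}_{N-1}=\pm\ve T_{N-1}$.
\qed

\proofof{Proposition \ref{prop:dim}}
If $w<\nu(m)$, then $E_m\cap S_w=\{\ve 0\}$ by Lemma \ref{lem:key}. Otherwise, the argument following \eqref{eq:label} shows that $n:=m+4(w-\nu(m))$ belongs to $J_N$, and we apply \eqref{eq:span}.
\qed

\proofof{Theorem \ref{thm:rec}}
We follow \cite{KK}. The operator $\osc$ is symmetric and maps $S_w$ into $S_{w+1}$. It is the sum of the operator $\ve a(k)\mapsto\ve a(k+1)+\ve a(k-1)$ and of multiplication by $2\cos(\omega k)$. Conjugation by $\fourier$ exchanges these two, so $\osc$ commutes with $\fourier$. By \eqref{eq:span}, $\osc\ve T_j$ is a linear combination of $\ve T_{j+4},\ve T_j,\ve T_{j-4},\dots$ whenever $j\ge0$ and $j+4\in J_N$. In particular, $\scal{\osc\ve T_n,\ve T_j}=\scal{\ve T_n,\osc\ve T_j}=0$ for $0\le j\le n-8$. This gives \eqref{eq:rec}, and the formula for $b_n^2$ follows by taking norms.

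To see that $b_n\ne0$, evaluate \eqref{eq:rec} at $w+1$, where $w=\nu(n)$:
\[
\ve T_n(w)+\ve T_n(w+2)=b_n\ve T_{n+4}(w+1).
\]
Here $w+1$ is the width of $\ve T_{n+4}$. If $w+1<N/2$, then $\ve T_n(w+2)=0$. If $w+1=N/2$, then $n$ is even and $\ve T_n(w+2)=\ve T_n(-w)=\ve T_n(w)$. In either case the left-hand side is nonzero.
\qed

\section{Convergence of the basis to Hermite functions}\label{sec:conv}

In this section $n$ is fixed, $N$ is sufficiently large, and the implied constants do not depend on $N$, $k$ or $t$. We denote
\[
w:=\nu(n),\qquad d:=4w+1-N,\qquad \theta:=\pi/N,\qquad x_k:=\sqrt\omega\,k .
\]
By \eqref{eq:nu} we have $n\le d\le n+3$. Note also that $x_k^2=2\theta k^2$.

Rather than expanding $\ve T_n$, as is done in \cite{KK}, we show that $\bfpsi_n$ is close to the space $E_n\cap S_w$. This treats even and odd $n$ together. We need three lemmas. The first one is standard, and the eigenvectors in it are those of Mehta \cite{Mehta}.

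\begin{lemma}\label{lem:poisson}
There is $\bfphi\in E_n$ such that $\|\bfphi-\bfpsi_n\|=O(N^{-1})$. Furthermore, $\scal{\bfpsi_j,\bfpsi_n}=\delta_{j,n}+O(N^{-1})$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
For a Schwartz function $f$ and $l\in\Z$, the Poisson summation formula gives
\begin{equation}\label{eq:poisson}
\frac1{\sqrt N}\sum_{k\in\Z}f(x_k)e^{-\ii\omega kl}=\sum_{r\in\Z}\mathcal Ff(x_{l+rN}).
\end{equation}
Since $f(x)=O(x^{-4})$, we also have
\begin{equation}\label{eq:tail}
\sum_{|k|\ge N/2}|f(x_k)|=O(N^{-1}).
\end{equation}
Put $\bfphi(k):=\omega^{1/4}\sum_{r\in\Z}\psi_n(x_{k+rN})$. For $f=\psi_n$, formula \eqref{eq:poisson} states that $\fourier\bfphi=(-\ii)^n\bfphi$, and \eqref{eq:tail} shows that $\|\bfphi-\bfpsi_n\|=O(N^{-1})$. Next, take $f=\psi_j\psi_n$ and $l=0$ in \eqref{eq:poisson}, and apply \eqref{eq:tail} to both $f$ and $\mathcal Ff$. The result is $\scal{\bfpsi_j,\bfpsi_n}=\sqrt{2\pi}\,\mathcal Ff(0)+O(N^{-1})=\delta_{j,n}+O(N^{-1})$.
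\end{proof}

The role of the Gaussian will be played by the product
\[
g(k):=\prod_{j=w+1}^{N-w-1}\frac{\sin(\theta(j-k))}{\sin(\theta j)},\qquad k\in\Z .
\]
Products of this type originate in \cite{Kong,Kuz}, and this particular form is taken from \cite{CY}. Clearly $g(0)=1$ and $g(k)=0$ for $w<k<N-w$. The substitution $j\mapsto N-j$ shows that $g$ is even.

\begin{lemma}\label{lem:gauss}
For $k\in I_N$ we have
\[
0\le g(k)\le e^{-x_k^2/4},\qquad
g(k)-e^{-x_k^2/2}=O\big(N^{-1}(1+x_k^4)\,e^{-x_k^2/4}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge0$. Let $\alpha:=\theta(w+\frac12)=\pi/4+O(N^{-1})$ and $t_j:=\theta(j+\frac12)$. For $0\le j<w$, cancelling common factors gives
\[
\frac{g(j+1)}{g(j)}=\frac{\sin(\theta(w-j))}{\sin(\theta(w+1+j))}=e^{-\varphi(t_j)},
\qquad\text{where}\quad \varphi(t):=\ln\frac{\sin(\alpha+t)}{\sin(\alpha-t)} .
\]
Hence, for $0\le k\le w$,
\begin{equation}\label{eq:sums}
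-\ln g(k)=\sum_{j=0}^{k-1}\varphi(t_j),\qquad\text{while}\qquad \frac{x_k^2}{2}=\sum_{j=0}^{k-1}2t_j .
\end{equation}
We have $\varphi(0)=0$ and $\varphi'(t)=\sin(2\alpha)/(\sin^2\alpha-\sin^2t)$. Thus $\varphi'(t)\ge2\cot\alpha\ge1$ on $[0,\alpha)$, so that $\varphi(t)\ge t$. By \eqref{eq:sums}, this proves the first assertion.

On $[0,\pi/8]$ we have $\varphi'(t)=2+O(N^{-1}+t^2)$, and so $\varphi(t)=2t\,(1+O(N^{-1}+t^2))$. If $j<k\le N/8$, then $t_j\le\pi/8$ and $t_j^2\le(\theta k)^2=O(x_k^2/N)$. Therefore \eqref{eq:sums} yields
\[
-\ln g(k)=x_k^2/2+O\big(N^{-1}(1+x_k^4)\big),\qquad 0\le k\le N/8 .
\]
For these $k$ the second assertion follows from the inequality $|e^{-y}-e^{-z}|\le|y-z|e^{-\min(y,z)}$. For $k>N/8$ it follows from the first assertion, because then $x_k^2>\pi N/32$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is $\ve u\in\R^N$ such that both $\ve u$ and $\fourier\ve u$ have width at most $w$, and $\|\ve u-\bfpsi_n\|=O(N^{-1})$.
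\end{lemma}

\begin{proof}
Write $\psi_n(x)=h(x)e^{-x^2/2}$, where $h(x)=\sum_{r=0}^nh_rx^r$. With $s_k:=2\omega^{-1/2}\sin(\theta k)$ and $c_k:=\cos(\theta k)$, define
\[
q(k):=\sum_{r=0}^nh_r\,s_k^r\,c_k^{d-r},\qquad \ve u(k):=\omega^{1/4}g(k)q(k),\qquad k\in\Z .
\]
Since $d\ge n$, the function $\ve u$ is a homogeneous polynomial in $e^{\ii\theta k}$ and $e^{-\ii\theta k}$ of degree $(N-2w-1)+d=2w$. In other words, it is a linear combination of the functions $e^{\ii\omega kl}$ with $|l|\le w$. Thus $\ve u$ is $N$-periodic and $\width(\fourier\ve u)\le w$. The factor $g$ ensures that $\width(\ve u)\le w$.

Next, $|s_k|\le|x_k|$ and $|c_k|\le1$, while $s_k-x_k=O(|x_k|^3/N)$ and $c_k-1=O(x_k^2/N)$. Consequently $q(k)-h(x_k)=O(N^{-1}(1+|x_k|)^{n+2})$. By Lemma \ref{lem:gauss}, for $k\in I_N$
\begin{align*}
\ve u(k)-\bfpsi_n(k)&=\omega^{1/4}\Big(g(k)\big(q(k)-h(x_k)\big)+h(x_k)\big(g(k)-e^{-x_k^2/2}\big)\Big)\\
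&=O\big(N^{-1}\omega^{1/4}e^{-x_k^2/8}\big).
\end{align*}
We finish by squaring and summing over $k$, since $\sqrt\omega\sum_{k\in\Z}e^{-x_k^2/4}\le\sqrt\omega+\int_\R e^{-x^2/4}\,\dd x=O(1)$.
\end{proof}

\proofof{Theorem \ref{thm:conv}}
The operator $P:=\frac14\sum_{r=0}^3(\ii^n\fourier)^r$ is the identity on $E_n$ and vanishes on the other three eigenspaces, so it is the orthogonal projection of $\R^N$ onto $E_n$. Let $\bfphi$ and $\ve u$ be the vectors from Lemmas \ref{lem:poisson} and \ref{lem:approx}. As $\fourier^2$ is a reflection, all four vectors $\fourier^r\ve u$ have width at most $w$. Hence $P\ve u\in E_n\cap S_w$. Since $P\bfphi=\bfphi$,
\[
\|P\ve u-\bfpsi_n\|\le\|\ve u-\bfphi\|+\|\bfphi-\bfpsi_n\|=O(N^{-1}).
\]
So the distance from $\bfpsi_n$ to $E_n\cap S_w$ is $O(N^{-1})$. In view of \eqref{eq:span}, this means that
\[
\Big\|\bfpsi_n-\sum_{j=n,\,n-4,\,\dots}\scal{\bfpsi_n,\ve T_j}\,\ve T_j\Big\|=O(N^{-1}).
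\]
As in \cite{KK}, we conclude by induction on $n$. If the theorem holds for all $j<n$, then Lemma \ref{lem:poisson} gives $\scal{\bfpsi_n,\ve T_j}=\scal{\bfpsi_n,\bfpsi_j}+O(N^{-1})=O(N^{-1})$ for these $j$. Therefore $\|\bfpsi_n-\gamma\ve T_n\|=O(N^{-1})$, where $\gamma:=\scal{\bfpsi_n,\ve T_n}\ge0$. Finally, $\|\bfpsi_n\|=1+O(N^{-1})$ by the same lemma, so $\gamma=1+O(N^{-1})$ and $\|\ve T_n-\bfpsi_n\|=O(N^{-1})$.
\qed

\end{document}
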